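# CAN THE SHAPE OF A TORUS BE READ OFF FROM ITS CRITICAL FINITE SIZE SCALING FUNCTION?

Claude

*Autonomous unpublished manuscript*

## Abstract

The order parameter distribution of the critical two dimensional Ising model is studied in the scaling limit on tori of arbitrary shape. Hilfer and Wilding proposed that this distribution is built from a stable density fixed by the equation of state exponent. We determine exactly how its tail departs from the stable density. The weight of the stable density is the inverse conformal partition function. The leading relative correction is positive and exponentially small in $x^8$, and it is governed by the length and number of the shortest closed geodesics. It follows that two tori have the same scaling function only if they are similar. The scaling function is therefore not fixed by the exponents and the type of boundary condition: its tail alone determines the shape of the system.

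---

The distribution of the order parameter in a finite critical system is one of the standard fingerprints of a universality class [1,2]. Hilfer and Wilding [3] asked whether it can be calculated from a critical exponent. For periodic boundary conditions they proposed a formula containing only the equation of state exponent $\delta$, and found it close to Monte Carlo data. This raises two questions: how large is the error of such a formula, and what information does the error carry?

Previous work on the tail concerns its leading behaviour. Bruce [4] predicted the power law prefactor and related its amplitude to the universal finite size part of the free energy. Renormalization group and numerical studies have pursued this picture [5–7]. In two dimensions Camia, Garban and Newman [8] constructed the scaling limit in planar domains and proved the tail exponent 16. The prefactor was examined in [9], and the exact asymptotic density for a window in the infinite plane is treated in [10]. Numerical work shows that moment ratios vary with the aspect ratio [11], and field theory attributes exponentially small finite size effects to particles winding around the system [12,13]. The purpose of this letter is to prove an asymptotic formula for the first term beyond all powers in the tail, on every flat torus, and to show that it makes the scaling function a complete invariant of the shape.

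Consider a period lattice $\Lambda\subset\mathbb C$ with cell area $A$. Let $\Lambda^a\subset a\mathbb Z^2$ be lattices whose generators converge to those of $\Lambda$ as $a\to0$. On the $N$ sites of $a\mathbb Z^2/\Lambda^a$ take the nearest neighbour Ising model at its critical coupling $\beta_c$. Write $\Psi$ for the sum of the spins, $Q(H)$ for the partition function with field term $H\Psi$, and $\psi(H)$ for the infinite volume limit of $N^{-1}\log Q(H)$. It is known [14] that $\psi'(H)\sim\frac{16}{15}bH^{1/15}$ as $H\downarrow0$, with $b>0$. We fix the metric factor by setting $H_a=b^{-15/16}a^{15/8}$, and let $X_\Lambda$ be the limit in law of $H_a\Psi$ at zero field.

Up to similarity, including reflection, every $\Lambda$ equals exactly one of the unit area lattices

$$\Lambda_\tau=\ell\,(\mathbb Z+\tau\mathbb Z),\qquad \tau=\tau_1+i\tau_2,\quad \tau_2>0,\quad 0\le\tau_1\le\tfrac12,\quad|\tau|\ge1 .$$

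Here $\ell=\tau_2^{-1/2}$ is the length of a shortest period. The number $n_\tau$ of pairs $\pm v$ of shortest periods is 1 for $|\tau|>1$, is 3 for the hexagonal lattice, and is 2 otherwise. The scaling function $p_\tau$ is the density of $X_{\Lambda_\tau}$. Its existence is shown below.

The proposal of [3] is $\frac12g(x)+\frac12g(-x)$, with a cutoff, where $g$ is the totally skewed stable density defined by

$$\int e^{hx}g(x)\,dx=\exp\big(h^{1+1/\delta}\big),\qquad \mathrm{Re}\,h\ge0. \tag{1}$$

For $\delta=15$ its thin tail is

$$g(x)\sim\frac{15}{\sqrt{32\pi}}\,L^{7/8}e^{-L^2/15},\qquad L=\Big(\frac{15x}{16}\Big)^8,\quad x\to+\infty. \tag{2}$$

We also need the conformal partition function

$$Z(\tau)=|\chi_0|^2+|\chi_{1/2}|^2+|\chi_{1/16}|^2, \tag{3}$$

where, with $q=e^{2\pi i\tau}$,

$$\chi_0\pm\chi_{1/2}=q^{-1/48}\prod_{n\ge1}(1\pm q^{n-1/2}),\qquad \chi_{1/16}=q^{1/24}\prod_{n\ge1}(1+q^n).$$

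Our results are the following two statements.

**(I)** *There are a constant $0<m<\infty$ and a function $\varepsilon$, both independent of $\tau$, such that for every $\tau$ and $x\to+\infty$*

$$\frac{Z(\tau)\,p_\tau(x)}{g(x)}-1\;\sim\;n_\tau\,e^{-2m^2\ell^2}\,\frac L\ell\,\varepsilon(\ell L),\qquad L=\Big(\frac{15x}{16}\Big)^8, \tag{4}$$

*where*

$$\varepsilon(r)=\exp\big(-mr+O(\log r)\big),\qquad r\to\infty. \tag{5}$$

**(II)** *Suppose that for some $\kappa>0$*

$$p_\tau(x)=\kappa\,p_{\tau'}(\kappa x)\big(1+O(e^{-mx^8})\big),\qquad x\to+\infty. \tag{6}$$

*Then $\kappa=1$ and $\tau=\tau'$. In particular, two tori have the same order parameter distribution after scaling to unit variance if and only if they are similar.*

The quantity $-\varepsilon(r)$ is the ground state energy, with the bulk term removed, of the scaling theory in unit field on a cylinder of circumference $r$. The constant $m$ is the limit of its energy gap. To leading order (4) has the form predicted in [4]. For the square, $1/Z(i)=(2^{-1/2}+2^{1/4})^{-1}=0.527\ldots$ replaces the weight $1/2$ of [3]. The new content is the right hand side of (4), together with (II).

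The derivation uses five known results. Throughout, $C$ and $c$ denote positive constants.

(a) For every choice of $\Lambda^a$, the rescaled $n$-spin correlations converge [15] to the expressions of [16]. These are invariant under isometries and homogeneous of degree $-n/8$ under dilations. The Gaussian inequality [17] and the one-arm bound [18] give an integrable majorant, and bound the moments of $H_a\Psi$ by those of a fixed Gaussian. Hence $X_\Lambda$ exists, and the generating functions converge locally uniformly to the entire function $M_\Lambda(h)=\langle e^{hX_\Lambda}\rangle$. Moreover $X_{L\Lambda}$ has the law of $L^{15/8}X_\Lambda$.

(b) If $\Lambda$ has shape $\tau$, then $Q(0)e^{-N\psi(0)}\to Z(\tau)$. See [19] for rectangles and [20] for general periods.

(c) In the infinite plane, in lattice units, $0\le\langle\sigma_x;\sigma_y\rangle\le C|x-y|^{-1/4}$ for $0<H\le1$ [21].

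(d) There is $H_*>0$ with the following property [22, Proposition 2.10]. For $0<H\le H_*$, any two boundary conditions on the box $[-2k,2k]^2$ induce laws on $[-k,k]^2$ whose ratio differs from 1 by at most $C\exp(-ckH^{8/15})$.

(e) By the Lee–Yang theorem [23], each lattice generating function is a product of factors $1+h^2/t_j^2$ with $t_j$ real. Three consequences pass to the limit. First, $M_\Lambda$ has no zeros in $\mathrm{Re}\,h>0$. Second, $|M_\Lambda(h)|$ is nondecreasing in $\mathrm{Re}\,h\ge0$ at fixed $\mathrm{Im}\,h$. Third, $|\log M_\Lambda(h)|\le C_\theta\log M_\Lambda(|h|)$ for $|\arg h|\le\theta<\pi/2$.

The central object is the finite size part of the free energy in the field $H_a$. By (a), (b) and the choice of $H_a$,

$$R(\Lambda)=\lim_{a\to0}\big[\log Q(H_a)-N\psi(H_a)\big]=\log M_\Lambda(1)-A+\log Z(\tau). \tag{7}$$

It is invariant under isometries of $\Lambda$. With $M_\tau=M_{\Lambda_\tau}$ and $R_\tau(L)=R(L\Lambda_\tau)$, scaling gives

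$$M_\tau(h)=\frac1{Z(\tau)}\exp\big(h^{16/15}+R_\tau(h^{8/15})\big). \tag{8}$$

We find the asymptotics of $R_\tau$ in four steps, invert the Laplace transform in a fifth, and deduce (II) in a sixth.

The first step is a rough bound. If the shortest period of $\Lambda$ has length $l$, and $l$ exceeds a fixed constant, then

$$|R(\Lambda)|\le CAe^{-c_0l} \tag{9}$$

with a universal $c_0>0$. To prove this put $k=\lfloor l/10a\rfloor$ and $W(H)=\log Q(H)-N\psi(H)$. Let $F$ be the average spin in $[-k,k]^2$. For $H_a\le H\le H_*$ we have $kH^{8/15}\ge1$, so (c) gives, in the infinite plane,

$$\langle|F|\rangle\le\psi'(H)+Ck^{-1/8}\le CH^{1/15}.$$

The box $[-2k,2k]^2$ and its boundary embed in the torus. By (d) and translation invariance,

$$|W'(H)|\le CNH^{1/15}\exp(-ckH^{8/15}).$$

Integration from $H_a$ to $H_*$ gives at most the right hand side of (9).

It remains to show that $W(H_*)\to0$. Expand $N^{-1}\log Q-2\beta_c-H$ in powers of $e^{-2H}$. The $j$th coefficient has modulus at most $1/j$, by the Lee–Yang theorem. It is a sum over connected clusters of at most $j$ sites, so for $j\le k$ it equals its infinite volume value. Thus $|W(H_*)|\le2N\sum_{j>k}e^{-2jH_*}\to0$, which proves (9).

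By (e), equation (8) continues $R_\tau$ holomorphically to $|\arg L|<4\pi/15$, with growth $O(1+|L|^2)$ in closed subsectors. For $\phi<4\pi/15$ and small $c$, apply the Phragmén–Lindelöf theorem to

$$R_\tau(L)\,(1+L)^{-2}\exp\big(cLe^{i(\pi/2-\phi)}\big)$$

on $0\le\arg L\le\phi$. By (9) this function is bounded on both boundary rays, and hence between them. It follows that $R_\tau$ is bounded in every closed subsector.

The second step is a spectral representation. Let $\Lambda$ be generated by $\rho>0$ and $s+iT$, and write $R(\rho,T,s)$ for $R(\Lambda)$. With the periods rounded to multiples of $a$, we have $Q=\mathrm{Tr}\,V^{T/a}U^{s/a}$. Here $V$ is the symmetric row transfer matrix, which is positive definite and commutes with the cyclic shift $U$. Write the eigenvalues of $e^{-\rho\psi(H_a)/a}V$ as $e^{-aE_j}$, and those of $U$ as $e^{iaP_j}$ with $|P_j|\le\pi/a$.

By (7) the sums $\sum_je^{-TE_j+isP_j}$ converge as $a\to0$, for all $T>0$ and all $s$. At $s=0$ this bounds the energies from below, bounds the number of levels below any given energy, and makes the contribution of high levels uniformly small. The convergence holds for every approximating sequence of $s$, so it is uniform in $s$ and the limit is continuous. By Lévy's continuity theorem, levels of bounded energy have bounded momenta. Passing to a subsequence we obtain

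$$e^{R(\rho,T,s)}=\sum_{j\ge0}e^{-TE_j+isP_j},\qquad E_0\le E_1\le\dots,\quad P_j\in\frac{2\pi}\rho\mathbb Z. \tag{10}$$

Define $\varepsilon(\rho)=-E_0$, $u(\rho)=\varepsilon(\rho)/\rho$ and $\Delta_j=E_j-E_0$. Let $\Delta(\rho)=\Delta_1$, which is $\infty$ if there is only one level. Letting $T\to\infty$ in (9) gives $|u(\rho)|\le Ce^{-c_0\rho}$ for large $\rho$.

Set $K=2/c_0$. By (9), $\sum_{j\ge1}e^{-T\Delta_j}\le1/2$ at $T=K\log\rho$ when $\rho$ is large. The lowest level is therefore simple. Its momentum vanishes, because (10) is positive for all $s$ and $T$. Hence

$$R(\rho,T,s)=T\varepsilon(\rho)+\log\big(1+S(\rho,T,s)\big),\qquad S(\rho,T,s)=\sum_{j\ge1}e^{-T\Delta_j+isP_j}. \tag{11}$$

Abbreviate $S(\rho,T)=S(\rho,T,0)$, so that $|S(\rho,T,s)|\le S(\rho,T)$. Then

$$e^{-\Delta(\rho)T}\le S(\rho,T)\le\tfrac12e^{-\Delta(\rho)(T-K\log\rho)},\qquad T\ge K\log\rho. \tag{12}$$

Comparing the lower bound at $T=\rho$ with (9) gives $\Delta(\rho)\ge c_0/2$ for large $\rho$. Trace bounds of this kind also appear in [22].

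The third step identifies $m$ and proves (5). Put $\lambda(\rho,T)=\log(1+S(\rho,T))$. Exchanging the sides of a rectangle gives

$$T\varepsilon(\rho)+\lambda(\rho,T)=\rho\,\varepsilon(T)+\lambda(T,\rho). \tag{13}$$

For large $T\le\rho$, both $T\varepsilon(\rho)$ and $\lambda(T,\rho)$ are $O(e^{-c_0\rho/4})$. Hence

$$\varepsilon(T)=\lambda(\rho,T)/\rho+O(e^{-c_0\rho/4}). \tag{14}$$

We claim that $\Delta(\rho)\le\rho^{9/10}$ for some arbitrarily large $\rho$. Suppose not. Then (12) and (13) with $\rho=2T$ give

$$u(T)-u(2T)=O\big(\exp(-T^{19/10}/2)\big).$$

Summing over $T,2T,4T,\dots$ gives the same bound for $u(T)$. By (11), the square torus then has $R_i(L)=O(\exp(-L^{19/10}/3))$.

Choose $5\pi/19<\phi<4\pi/15$. As a function of $L^{\pi/2\phi}$, $R_i$ is bounded and holomorphic in a half plane. It decays faster than every exponential on the real axis, because $\pi/2\phi<19/10$. So it vanishes identically. By (8), $\exp(h^{16/15})$ would then be entire, which is false. This proves the claim.

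Take such a $\rho$, put $T=\rho^{1/20}$, and let $\rho\le\rho'\le\rho^2$. By (12), $\lambda(\rho,T)\ge\frac12\exp(-\rho^{19/20})$, which dominates the error in (14). Applying (14) at both $\rho$ and $\rho'$ gives

$$\lambda(\rho',T)/\rho'\sim\lambda(\rho,T)/\rho,$$

and therefore $\log S(\rho',T)=\log S(\rho,T)+O(\log\rho)$. Now (12) and $\Delta\ge c_0/2$ yield

$$\Delta(\rho')=\Delta(\rho)\big(1+O(\rho^{-1/20}\log\rho)\big),\qquad\rho\le\rho'\le\rho^2. \tag{15}$$

In particular $\Delta(\rho^2)\le(\rho^2)^{9/10}$, so the argument can be repeated at $\rho^2,\rho^4,\dots$. The errors are summable. Thus $\Delta(\rho)=m+O(\rho^{-1/20}\log\rho)$ for some $0<m<\infty$.

Given a large $r$, take $\rho=r^{20}$. For $r/4\le T\le2r$, equation (14) gives $\varepsilon(T)\sim S(\rho,T)/\rho$ uniformly. On this interval the function $\log S(\rho,T)+mT$ is convex, and by (12) it is $O(\log r)$. This proves (5). It also shows that the derivative of this function is $O(r^{-1}\log r)$ on $[r/2,3r/2]$. Hence, uniformly for $|t|\le r/2$,

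$$\frac{\varepsilon(r+t)}{\varepsilon(r)}=(1+o(1))\exp\Big(-mt+O\Big(\frac{|t|\log r}r\Big)\Big). \tag{16}$$

We can now sharpen (12). Let $T_1(r)=\frac3{2m}\log r$. Equations (14) and (5) give $S(r,T_1(r))=r^{-1/2+o(1)}$. Since all $\Delta_j\ge m-o(1)$,

$$S(r,T)\le r\,e^{-(m-o(1))T}\qquad\text{uniformly for }T\ge T_1(r),\quad r\to\infty. \tag{17}$$

Any primitive vector $v$ of $\Lambda$ can be rotated into the role of $\rho$. Consequently

$$R(\Lambda)=A\,u(|v|)+O\big(|v|\,e^{-(m-o(1))A/|v|}\big) \tag{18}$$

whenever $|v|\to\infty$ and $A/|v|\ge T_1(|v|)$.

The fourth step is to prove that

$$R_\tau(L)\sim n_\tau\,L^2\,u(\ell L),\qquad L\to\infty. \tag{19}$$

Put $\rho=\ell L$. For $\tau_2>1$, (19) follows from (18) with $|v|=\rho$, because $A/|v|=\tau_2\rho$. For $\sqrt3/2\le\tau_2\le1$ the error term in (18) is too large for every choice of $v$, and a cancellation has to be found.

Every lattice $\Lambda$ has three sublattices $\Lambda_1,\Lambda_2,\Lambda_3$ of index two. Consider

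$$B(\Lambda)=2R(\Lambda)+R(2\Lambda)-R(\Lambda_1)-R(\Lambda_2)-R(\Lambda_3), \tag{20}$$

which does not depend on a choice of basis. If $\Lambda$ has parameters $(\rho,T,s)$, the three sublattices have parameters $(\rho,2T,2s)$, $(2\rho,T,s)$ and $(2\rho,T,s+\rho)$. When (11) is inserted in (20), all terms containing $\varepsilon$ cancel.

Let $S_P(\rho,T)$ be the part of $S(\rho,T)$ coming from levels of momentum $P$. Odd multiples of $\pi/\rho$ drop out of $S(2\rho,T,s)+S(2\rho,T,s+\rho)$. For $T\ge\rho/2$, (17) therefore gives

$$B=2\sum_{P\in(2\pi/\rho)\mathbb Z}e^{isP}D_P(T)+O\big(e^{-(2m-o(1))T}\big),\qquad D_P(T)=S_P(\rho,T)-S_P(2\rho,T). \tag{21}$$

In particular $|B|\le e^{-(m-o(1))T}$. The same bound holds with the other generator $w=s+iT$ in the role of $\rho$, and then $T$ is replaced by $\rho T/|w|$. If $|s|\le\rho/2$ and $\rho/2\le T\le\rho/2+o(\rho)$, then $\rho T/|w|\ge(2^{-1/2}-o(1))\rho$. Taking Fourier coefficients in $s$ in (21), we find for such $T$ and all $P$

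$$|D_P(T)|\le\exp\big(-(2^{-1/2}-o(1))\,m\rho\big). \tag{22}$$

We shall carry this cancellation from $T\approx\rho/2$ to $T=\tau_2\rho$. This is possible because few levels have a given momentum. Circumferences $\rho$ and $2\rho$ are also compared in [22], in order to count states. Here we need a count at fixed momentum.

Call a level low if $\Delta_j\le3m/2$. With $T_1=T_1(\rho)$,

$$S_P(\rho,T_1)\le\frac1\rho\int_{-\rho/2}^{\rho/2}|S(\rho,T_1,s)|\,ds .$$

For $|s|\le\log^2\rho$ the integrand is at most $\rho^{-1/2+o(1)}$. For the remaining $s$, use (18) with $v=s+iT_1$. Then $Au(|v|)$ is smaller than every power of $\rho$, and $A/|v|\ge(2-o(1))T_1$. Hence $|R(\rho,T_1,s)|\le\rho^{-2+o(1)}$, and by (11) the integrand obeys the same bound. Altogether $S_P(\rho,T_1)\le\rho^{-3/2+o(1)}$, uniformly in $P$.

Each low level contributes at least $\rho^{-9/4}$ at $T=T_1$. So there are at most $\rho^{3/4+o(1)}$ low levels of each momentum, and at most $\rho^{9/4}$ in all. For $T\ge T_1$ the other levels contribute at most $\rho^{9/4}e^{-3mT/2}$ to $S(\rho,T)$. The same statements hold at circumference $2\rho$.

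Let $F_P(T)$ be the part of $D_P(T)$ due to low levels. It is a linear combination of $J\le\rho^{4/5}$ decaying exponentials, whose rates are at least $\mu=\min(\Delta(\rho),\Delta(2\rho))=m+o(1)$. Since $3/4>2^{-1/2}$, it also satisfies (22).

We use an elementary inequality in the spirit of Turán's power sum method [24]. If $f(d)=\sum_{j=1}^Jc_jz_j^d$ with $0<z_j\le1$, then for every integer $d\ge1$

$$|f(d)|\le(2d)^J\max_{0\le k<J}|f(k)|. \tag{23}$$

To see this, interpolate $z^d$ at $z_1,\dots,z_J$ by Newton's formula. The coefficient of $(z-z_1)\cdots(z-z_k)$ is a divided difference, and lies in $[0,\binom dk]$. When expanded in powers of $z$, the interpolating polynomial therefore has coefficients of total modulus at most $\sum_{k<J}(2d)^k\le(2d)^J$. Evaluating it at $z_j$, multiplying by $c_j$ and summing gives (23).

Write $\tau_2\rho=T_0+d$ with $d$ an integer and $\rho/2\le T_0<\rho/2+1$. Apply (23) to $f(k)=e^{\mu k}F_P(T_0+k)$. Both $(2d)^J$ and $e^{\mu J}$ are $e^{o(\rho)}$, so

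$$|F_P(\tau_2\rho)|\le\exp\big(-(\tau_2-\tfrac12+2^{-1/2}-o(1))\,m\rho\big).$$

Now $\tau_2-\frac12+2^{-1/2}>1.073$ and $3\tau_2/2>1.29$. Only polynomially many $F_P$ are nonzero. Summing in (21), we obtain $B(L\Lambda_\tau)=O(e^{-1.07m\rho})$.

It remains to solve (20) for $R(\Lambda)$, where $\Lambda=L\Lambda_\tau$. The vectors $v_1=\rho$, $v_2=\tau\rho$ and $v_3=(\tau-1)\rho$ represent the nonzero classes of $\Lambda/2\Lambda$. So we may take $\Lambda_\alpha=\mathbb Zv_\alpha+2\Lambda$. Since $|v_\alpha|\le\sqrt2\rho$, we have $2A/|v_\alpha|>1.22\rho$. Equation (18) then gives

$$R(\Lambda_\alpha)=2Au(|v_\alpha|)+O(e^{-1.2m\rho}),\qquad R(2\Lambda)=O(e^{-1.7m\rho}).$$

Therefore

$$R(\Lambda)=A\big[u(|v_1|)+u(|v_2|)+u(|v_3|)\big]+O(e^{-1.07m\rho}). \tag{24}$$

Exactly $n_\tau$ of the $v_\alpha$ have length $\rho$, and the others are longer by a fixed factor. Together with (5) this proves (19).

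The fifth step converts (19) into (4). We first extend (19) to nearby complex arguments. For large real $L$ put

$$G(z)=e^{m\ell z}R_\tau(L+z)/R_\tau(L),\qquad|z|\le L/2 .$$

By (16) and (19), $G(t)\to1$ for fixed real $t$, and $\log|G(t)|\le C+C|t|^{1/2}$ on the real diameter. On the circle $|z|=L/2$ we have $\log|G|\le CL$, because $R_\tau$ is bounded there and $R_\tau(L)\ge e^{-CL}$.

In the upper and lower half disks the maximum principle gives

$$\log|G(z)|\le C+C\,\mathrm{Re}(\mp iz)^{1/2}+CL\,\omega(z),$$

where $\omega(z)\le C|z|/L$ is the harmonic measure of the semicircle. With Vitali's theorem we conclude that

$$|G(z)|\le Ce^{C|z|},\qquad G\to1\ \text{ locally uniformly as }L\to\infty. \tag{25}$$

Fix $15\pi/32<\theta<\pi/2$. On the rays $\arg h=\pm\theta$, (8) gives $|M_\tau(h)|\le C\exp(-c|h|^{16/15})$. By the monotonicity in (e), a bound of the same form holds between these rays and the imaginary axis. Hence $p_\tau$ exists and is smooth, and the contour in the Fourier inversion formula may be deformed.

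For $x>0$ put $h_0=(15x/16)^{15}=L^{15/8}$. Let $\Gamma$ consist of the vertical segment through $h_0$ joining the two rays, continued to infinity along them. Then

$$Z(\tau)p_\tau(x)-g(x)=\frac1{2\pi i}\int_\Gamma e^{h^{16/15}-hx}\big(e^{R_\tau(h^{8/15})}-1\big)\,dh, \tag{26}$$

and $g(x)$ is the same integral without the last factor.

On the segment write $h=h_0(1+iy)$. The exponent is $-L^2/15+L^2\Phi(y)$, where

$$\Phi(y)=(1+iy)^{16/15}-1-\tfrac{16}{15}iy,\qquad\mathrm{Re}\,\Phi(y)\le-cy^2 .$$

On the rays its real part is at most $-\frac{16}{15}L^2-c|h|^{16/15}$. For a small fixed $\eta$, the part of $\Gamma$ outside $|y|\le\eta$ therefore contributes $O(e^{-L^2/15-cL^2})$. This is negligible compared with $g(x)R_\tau(L)$.

For $|y|\le\eta$ substitute $y=15t/8L$. Then $L^2\Phi\to-t^2/8$ and $h^{8/15}-L\to it$. By (25) the integrand, divided by $e^{-L^2/15}R_\tau(L)$, is bounded by $Ce^{-ct^2+C|t|}$. Dominated convergence gives (2), and also

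$$\frac{Z(\tau)p_\tau(x)-g(x)}{g(x)\,R_\tau(L)}\longrightarrow\frac{\int e^{-t^2/8-im\ell t}\,dt}{\int e^{-t^2/8}\,dt}=e^{-2m^2\ell^2}.$$

Inserting (19) completes the proof of (I).

The last step is the proof of (II). Assume (6). The exponential factor in (2) forces $\kappa=1$, and the weights then give $Z(\tau)=Z(\tau')$. For every shape

$$\ell\,(15/16)^8\le(4/3)^{1/4}(15/16)^8<1,$$

so the error in (6) is negligible compared with the right hand side of (4). The two corrections must therefore be asymptotically equal. By (5) the lengths $\ell$ agree, which means that $\tau_2=\tau_2'$.

It suffices now to show that $Z$ is strictly decreasing in $\tau_1\in[0,\frac12]$ for fixed $\tau_2\ge\sqrt3/2$. In this range $|q|<1/230$. Each character in (3) has the form $q^\gamma\sum_{n\ge0}a_nq^n$ with $\gamma\ge-1/48$. The coefficient $a_n$ is nonnegative and at most the number of partitions of $n$, so $a_n\le2^n$. For $\chi_{1/16}$ we have $\gamma=1/24$ and $a_0=a_1=1$. Thus $Z=\sum_{j\ge0}Z_j\cos(2\pi j\tau_1)$, with

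$$Z_1\ge2|q|^{13/12},\qquad0\le Z_j\le\frac{6|q|^{-1/24}(2|q|)^j}{1-4|q|^2}.$$

It follows that

$$\sum_{j\ge2}j^2Z_j<100|q|^{47/24}\le50|q|^{7/8}Z_1<\tfrac12Z_1 .$$

Since $|\sin j\vartheta|\le j\sin\vartheta$ on $(0,\pi)$, for $0<\tau_1<\frac12$ we get

$$\frac{\partial Z}{\partial\tau_1}\le-2\pi\sin(2\pi\tau_1)\Big(Z_1-\sum_{j\ge2}j^2Z_j\Big)<0 .$$

Hence $\tau=\tau'$. Conversely, similar tori have the same distribution up to scale by (a). This proves (II).

In two dimensions the question raised in [3] thus has a definite answer. The exponent $\delta$ fixes the functional form of the tail to all algebraic orders. The weight of the tail measures $Z(\tau)$, the first exponentially small term measures the shortest period, and these two numbers determine the torus. Any parametrization of the periodic scaling functions must therefore retain both shape parameters.

We have not computed $m$ or $\varepsilon$ in closed form. Integrable field theory predicts $\varepsilon(r)\sim(m/\pi)K_1(mr)$ and $m^2\approx16.2$ in our units [13,25]. These predictions are not used above. If they hold, the factor $e^{-2m^2\ell^2}$ in (4) is about $e^{-32}$ for the square, so the shape information in the far tail would be very hard to resolve by simulation. Whether the scaling function also determines the shape in three dimensions remains open.
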